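\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\def\bM{\mathbb{M}}
\def\Tr{\mathrm{Tr}\,}

\begin{document}
\baselineskip=15pt

\title[Norm and anti-norm inequalities without majorization]
{Norm and anti-norm inequalities without majorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bourin and Hiai proved that if $g(t)$ is a non-negative convex function on $[0,\infty)$ and
$g^q(t)$ is subadditive for some $q\in(0,1)$, then
\begin{equation*}
\|g(A+B)\|^q\le\|g(A)\|^q+\|g(B)\|^q
\end{equation*}
for all positive semi-definite matrices $A,\,B$ and all symmetric norms. They also proved
a reverse inequality for concave functions and symmetric anti-norms. We give a short proof
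of both statements in full generality. It compares diagonal entries in an eigenbasis of
$A+B$, and uses only the scalar Jensen inequality and an average over changes of sign.
\end{abstract}

\maketitle

\section{Introduction}

A subadditive function $g^q(t)$ satisfies $g^q(x+y)\le g^q(x)+g^q(y)$ for all $x,y\ge0$.
The main theorem of Bourin and Hiai \cite[Theorem 4.1]{BH1} says that, when $g(t)$ is
convex, this scalar inequality lifts to matrices in the form displayed in the abstract.
Its second half treats concave functions and anti-norms, a class that includes the
functional $\det^{1/n}$ of Minkowski's determinantal inequality.

The proof in \cite{BH1}, the only one we know for the full statement, replaces $A$ and $B$
by the diagonal matrices of their ordered eigenvalues. This changes the spectrum of the sum,
and majorization theory is needed to control the change. Here we diagonalize $A+B$ and
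replace $A$ and $B$ by their diagonal parts. The sum does not change at all, and the theorem
follows in a few lines.

Section 2 proves the two elementary facts that we need. Section 3 contains the theorem, its
proof and two consequences. In Section 4 we compare the argument with earlier ones. No proof
below depends on a cited result.

We write $\bM_n$ for the complex $n\times n$ matrices, $\bM_n^+$ for the positive
semi-definite ones, and $X_{ij}$ for the entries of $X$. A norm on $\bM_n$ is
{\it symmetric} if $\|UXV\|=\|X\|$ for all $X$ and all unitaries $U,\,V$. Following
\cite{BH1}, a {\it symmetric anti-norm} is a map $\|\cdot\|_!:\bM_n^+\to[0,\infty)$ such that
$$
\|\lambda A\|_!=\lambda\|A\|_!,\qquad \|UAU^*\|_!=\|A\|_!,\qquad
\|A+B\|_!\ge\|A\|_!+\|B\|_!
$$
for all $A,\,B\in\bM_n^+$, $\lambda\ge0$ and unitary $U$. No continuity is assumed of
anti-norms, nor of convex or concave functions at $0$.

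\section{Convex functions and diagonal entries}

Both facts of this section are classical. The first is Jensen's inequality: {\it if $g(t)$
is convex on $[0,\infty)$ and $A\in\bM_n^+$, then
\begin{equation}\label{F-2.1}
g(A_{ii})\le g(A)_{ii},\qquad 1\le i\le n,
\end{equation}
and the reverse holds for concave functions.} Indeed, write
$A=U\,\mathrm{diag}(\lambda_1,\dots,\lambda_n)\,U^*$ with $U$ unitary. Then
$A_{ii}=\sum_j|U_{ij}|^2\lambda_j$ and $g(A)_{ii}=\sum_j|U_{ij}|^2g(\lambda_j)$, and the
weights $|U_{ij}|^2$ add up to $1$.

The second fact rests on the observation that the diagonal part of a matrix is an average of
unitary conjugates of that matrix; see Bhatia \cite{Bh}.

\begin{lemma}\label{L-2.1}
Let $D,\,X\in\bM_n^+$ with $D$ diagonal.
\begin{itemize}
\item[(1)] If $D_{ii}\le X_{ii}$ for all $i$, then $\|D\|\le\|X\|$ for all symmetric norms.
\item[(2)] If $D_{ii}\ge X_{ii}$ for all $i$, then $\|D\|_!\ge\|X\|_!$ for all symmetric
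anti-norms.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Delta$ be the average of $SXS$ over the $2^n$ diagonal matrices $S$ with diagonal
entries $\pm1$. The off-diagonal entries cancel, so $\Delta$ is the diagonal part of $X$.
Since each $S$ is a self-adjoint unitary, $\|\Delta\|\le\|X\|$ and $\|\Delta\|_!\ge\|X\|_!$.

In case (1), $D=K\Delta$ for a diagonal $K$ with entries in $[0,1]$. As $K$ is the mean of
the two unitaries $K\pm\sqrt{-1}\,(I-K^2)^{1/2}$, we get $\|D\|\le\|\Delta\|$. In case (2),
$D-\Delta\in\bM_n^+$, so $\|D\|_!\ge\|\Delta\|_!$ by superadditivity.
\end{proof}

\section{Subadditivity and superadditivity}

The following is \cite[Theorem 4.1]{BH1}, with the endpoints $q=1$ and $p=1$ also allowed.

\begin{theorem}[Bourin--Hiai]\label{T-3.1}
Let $A,\,B\in\bM_n^+$, let $0<q\le1\le p$, and let $g,f:[0,\infty)\to[0,\infty)$.
\begin{itemize}
\item[(1)] Suppose that $g(t)$ is convex and $g^q(t)$ is subadditive. Then every symmetric
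norm satisfies
$$
\|g(A+B)\|^q\le\|g(A)\|^q+\|g(B)\|^q.
$$
\item[(2)] Suppose that $f(t)$ is concave and $f^p(t)$ is superadditive. Then every
symmetric anti-norm satisfies
$$
\|f(A+B)\|_!^p\ge\|f(A)\|_!^p+\|f(B)\|_!^p.
$$
\end{itemize}
\end{theorem}

\begin{proof}
By unitary invariance we may assume that $A+B$ is diagonal.

(1)\enspace Put $r=1/q$. For $s\in(0,1)$ let $\alpha=s^{1-r}$ and $\beta=(1-s)^{1-r}$.
Convexity of $t^r$, used at the points $u/s$ and $v/(1-s)$, gives
$(u+v)^r\le\alpha u^r+\beta v^r$ for $u,v\ge0$. Hence
\begin{equation}\label{F-3.1}
g(x+y)\le\{g^q(x)+g^q(y)\}^r\le\alpha g(x)+\beta g(y),\qquad x,y\ge0.
\end{equation}
The matrix $g(A+B)$ is diagonal, and by \eqref{F-3.1} and \eqref{F-2.1} its entries satisfy
\begin{equation}\label{F-3.2}
g(A_{ii}+B_{ii})\le\alpha g(A_{ii})+\beta g(B_{ii})\le\{\alpha g(A)+\beta g(B)\}_{ii}.
\end{equation}
With $a=\|g(A)\|^q$ and $b=\|g(B)\|^q$, Lemma \ref{L-2.1}\,(1) now gives
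\begin{equation}\label{F-3.3}
\|g(A+B)\|\le\|\alpha g(A)+\beta g(B)\|\le\alpha a^r+\beta b^r.
\end{equation}
If $a,b>0$, the choice $s=a/(a+b)$ makes the last term equal to $(a+b)^r$, as required.
If $a=0$ or $b=0$, the same bound follows on letting $s\to0$ or $s\to1$, respectively.

(2)\enspace Put $r=1/p$ and define $\alpha,\,\beta$ as before. Now $t^r$ is concave and
$f^p(t)$ is superadditive, so \eqref{F-3.1} is reversed for $f$ and $p$. Since $f(t)$ is
concave, \eqref{F-3.2} is reversed too. With $a=\|f(A)\|_!^p$ and $b=\|f(B)\|_!^p$,
Lemma \ref{L-2.1}\,(2) gives
\begin{equation}\label{F-3.4}
\|f(A+B)\|_!\ge\|\alpha f(A)+\beta f(B)\|_!\ge\alpha a^r+\beta b^r,
\end{equation}
and we choose $s$ as in (1).
\end{proof}

The proof yields a little more than was claimed. In the first inequalities of \eqref{F-3.3}
and \eqref{F-3.4}, valid for every $s\in(0,1)$, the sum is still inside the norm or
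anti-norm.

For completeness we deduce the two inequalities announced in the abstract of \cite{BH1},
which are Corollaries 4.3 and 4.10 there.

\begin{cor}\label{C-3.2}
If $g(t)$ is a polynomial of degree $m\ge1$ with non-negative coefficients, then
$A\mapsto\|g(A)\|^{1/m}$ is subadditive on $\bM_n^+$ for every symmetric norm.
\end{cor}

\begin{proof}
The polynomial is convex on $[0,\infty)$. As observed in \cite{BH1}, $w(t)=g^{1/m}(t)$
satisfies $w(\lambda t)\ge\lambda w(t)$ for $\lambda\in[0,1]$. Taking $t=x+y>0$ and
$\lambda=x/t,\ y/t$, and adding, we see that $w(t)$ is subadditive. Thus
Theorem \ref{T-3.1}\,(1) applies with $q=1/m$.
\end{proof}

\begin{cor}\label{C-3.3}
If $f(t)$ and $p$ are as in Theorem \ref{T-3.1}\,(2), then, for every $A\in\bM_n^+$,
$$
\{\Tr f(A)\}^p\ge\sum_{i=1}^nf^p(A_{ii}).
$$
\end{cor}

\begin{proof}
Superadditivity forces $f(0)=0$. Let $c_1,\dots,c_n$ be the columns of $A^{1/2}$. Then
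$A=\sum_ic_ic_i^*$, and $c_ic_i^*$ has eigenvalues $A_{ii},0,\dots,0$, so that
$\Tr f(c_ic_i^*)=f(A_{ii})$. Apply Theorem \ref{T-3.1}\,(2) repeatedly to the trace, which
is a symmetric anti-norm.
\end{proof}

\section{Comparison with earlier arguments}

Let $A^{\downarrow}$ be the diagonal matrix of the decreasingly ordered eigenvalues of $A$.
The proof of Theorem \ref{T-3.1} in \cite{BH1} combines four results:
\begin{itemize}
\item[1.] Ky Fan's majorization $A+B\prec A^{\downarrow}+B^{\downarrow}$;
\item[2.] the theorem that convex and concave functions turn majorization into weak
majorization and supermajorization, respectively;
\item[3.] the Ky Fan dominance principle and its anti-norm version \cite[Lemma 4.2]{BH1},
which is obtained by representing a majorized matrix as a convex combination of unitary
conjugates of the majorizing one;
\item[4.] the superadditivity of $X\mapsto\|X^{1/p}\|_!^p$ \cite[Proposition 3.7]{BH1} and
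its counterpart for norms.
\end{itemize}
The first three are absent from Section 3. The identity $(A+B)_{ii}=A_{ii}+B_{ii}$ replaces
the first, the scalar inequality \eqref{F-2.1} replaces the second, and the explicit average
in Lemma \ref{L-2.1} replaces the third. Of the fourth, which \cite{BH1} applies only to
diagonal matrices, we keep the choice of $s$. This is the familiar device from the proof of
Minkowski's inequality by convexity.

The individual tools are not new. Applying Jensen's inequality along the eigenvectors of a
convex combination is the standard proof of von Neumann's trace inequality, and Aujla and
Silva \cite{AS} used it to obtain, for non-negative convex $g(t)$,
\begin{equation}\label{F-4.1}
\|g(sX+(1-s)Y)\|\le\|sg(X)+(1-s)g(Y)\|.
\end{equation}
Audenaert and Aujla \cite{AA} work with diagonal entries in an eigenbasis of $A+B$ to
reprove a different subadditivity inequality, due to Bourin and Uchiyama. Bourin and Lee
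\cite{BL2} use Bhatia's averaging identity, and a version with signs, to convert
majorizations into operator inequalities. The two-unitary argument in Lemma \ref{L-2.1} is
also standard; see \cite[Lemma 2.1]{BH2}. What we add is that the hypothesis on $g^q(t)$ can
be put in the linear form \eqref{F-3.1} and applied directly to the diagonal entries.

For power functions there is another short route: rescale the matrices and use
\eqref{F-4.1}. Bourin and Lee treat negative powers in this way
\cite[Corollary 2.10]{BL1}. With $X=A/s$ and $Y=B/(1-s)$, that method gives \eqref{F-3.3}
provided $g(t/s)\le s^{-1/q}g(t)$, that is, provided $g^q(t)/t$ is non-increasing. This
covers the polynomials of Corollary \ref{C-3.2}, but it does not cover the whole theorem.

\begin{example}\label{E-4.1}
Let $g(t)=\max\{1,\,3t-2\}$ and $q=1/2$. This function is convex, and since $g(t)\ge1$,
$$
g(x+y)\le g(x)+g(y)+2\le\bigl(\sqrt{g(x)}+\sqrt{g(y)}\,\bigr)^2.
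$$
So Theorem \ref{T-3.1}\,(1) applies. However, $\sqrt{g(t)}/t$ equals $1$ at $t=1$ and
$3\sqrt2/4>1$ at $t=4/3$. The proof in Section 3 handles such functions because it places
the weights on the values of $g$ and never rescales $A$ or $B$.
\end{example}

\end{document}
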